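\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,microtype,enumitem}
\usepackage{array,booktabs,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\WED}{\operatorname{WED}}
\newcommand{\BM}{\operatorname{BM}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\gap}{\bot}
\newcommand{\softO}{\widetilde O}
\newcommand{\In}{\mathsf{In}}
\newcommand{\Mid}{\mathsf{Mid}}
\newcommand{\Out}{\mathsf{Out}}
\setlist{topsep=4pt,itemsep=2pt}
\title{Bounded Weighted Edit Distance with Near-Metric Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

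\begin{abstract}
\normalsize
We give a deterministic algorithm for bounded weighted edit distance under
integer costs that need to satisfy the metric axioms only approximately.
Suppose that every edit costs at least $\sigma$, that reversing an edit
multiplies its cost by at most $\rho$, and that the triangle inequality
holds up to an additive $\eta$. For total length $n$ and threshold $k$, the
algorithm takes $O(n)+\softO((\rho+\eta/\sigma)k^2/\sigma)$ time, however
large the costs are. For metrics, this replaces the $k^2$ term of Wang's
recent algorithm by $\softO(k^2/\sigma)$. For constant $\rho$ and $\eta$, it
lowers the best known exponent of $k$ from $5/2$ to $2$. We also reduce the
space of the metric algorithm from $O(n+k^2)$ to $O(n+k)$ while keeping its
$O(n+k^2)$ running time. Finally, for arbitrary integer costs we show that
the exponent $5/2$ is optimal among combinatorial algorithms, unless triangle
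detection has a truly subcubic combinatorial algorithm.
\end{abstract}

\section{Introduction}\label{sec:introduction}

The edit distance of two strings counts the insertions, deletions, and
substitutions in a cheapest alignment of one with the other. Dynamic
programming finds it in quadratic time~\cite{WF74}. The bounded problem asks
for the distance only when it is at most a threshold $k$. For unit costs and
total length $n$, it can be solved in $O(n+k^2)$ time~\cite{Mye86,LV88}.

In weighted edit distance, the cost of an edit depends on its symbols. Two
incomparable results extend the quadratic dependence on $k$ to integer costs.
Gorbachev and Kociumaka~\cite{GK25} allow any costs up to $W$ and take
$\softO(n+\min\{W,\sqrt k\}\,k^2)$ time. Wang~\cite{Wan26} allows unbounded
costs and takes $O(n+k^2)$ time, provided that the costs form a metric.
Wang's algorithm rests on an exact dominance rule between prefix alignments,
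which can fail when the triangle inequality is violated by a single unit.
For large costs with such a violation, the best known bound has been
$\softO(n+k^{5/2})$.

We replace dominance by a counting argument that degrades gradually. Each
symbol receives a \emph{mass}, which is its insertion cost plus its deletion
cost plus the slack in the triangle inequality. Mass then plays two roles. As
in~\cite{MTW26,DKK26,Wan26}, it confines every cheap alignment to a narrow
band. Our main lemma shows that it also bounds the space needed to store all
distances across a box of the edit grid. We cut the band into boxes of equal
mass, so that an expensive symbol takes up more space but also makes its box
shorter. The running time becomes the number of edits times the mass of the
band, and the largest cost drops out.

\subsection{Our results}\label{sec:results}

The input consists of a threshold $k\ge1$, strings $X$ and $Y$ of total
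length $n$ over an alphabet $\Sigma$, and a cost function $w$ on pairs from
$\Sigma\cup\{\gap\}$. Deleting $a$ costs $w(a,\gap)$, inserting $b$ costs
$w(\gap,b)$, and replacing $a$ by $b$ costs $w(a,b)$. Costs are integers with
$w(a,a)=0$ and $w(a,b)\ge1$ for $a\ne b$. As in~\cite{CKW23,GK25},
$\WED_w(X,Y)$ is the minimum cost of an alignment. An algorithm \emph{solves
the bounded problem} if it outputs this distance and an optimal alignment
when the distance is at most $k$, and reports failure otherwise.

For integers $\sigma,\rho\ge1$ and $\eta\ge0$, we call $w$ a
\emph{$(\sigma,\rho,\eta)$-near-metric} if all $a,b,c\in\Sigma\cup\{\gap\}$
satisfy
\[
 w(a,b)\ge\sigma\ \text{ for }a\ne b,\qquad
 w(a,b)\le\rho\,w(b,a),\qquad
 w(a,c)\le w(a,b)+w(b,c)+\eta.
\]
Metrics have $\rho=1$ and $\eta=0$. Rounding a real metric with nonzero
distances at least one to the nearest integers gives $\rho=\eta=1$. Any costs
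bounded by $W$ have $\rho,\eta\le W$.

We use the word RAM with polynomially bounded integer symbols and
constant-time oracle access to $w$. The parameters $\sigma$, $\rho$, and
$\eta$ are given. The notation $\softO$ hides factors polylogarithmic in $n$,
$k$, $\rho$, and $\eta$.

\begin{theorem}\label{thm:main}
For every $(\sigma,\rho,\eta)$-near-metric, a deterministic algorithm solves
the bounded problem in time
\[
 O(n)+\softO\Bigl(\Bigl(\rho+\frac{\eta}{\sigma}\Bigr)\frac{k^2}{\sigma}\Bigr).
\]
\end{theorem}

Up to polylogarithmic factors, this contains both the metric bound
of~\cite{Wan26} and the $\softO(n+Wk^2)$ bound of~\cite{GK25}. On metrics it
is polynomially faster than Wang's algorithm when $\sigma=k^{\Omega(1)}$ and
the $k^2$ term dominates. When $\sigma$ is constant, it is slower by
polylogarithmic factors. No deterministic algorithm can beat $O(n+k^2)$ in
that case.\footnote{Let $X$ and $Y$ have $k$ symbols each, all distinct, with
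gap costs $1$ and substitution costs $2$. Lowering the cost of any one pair
$X[i],Y[j]$ to $1$ preserves the metric and changes the distance from $2k$ to
$2k-1$. Hence $k^2$ oracle queries are needed at threshold $2k-1$.} Our second
result keeps this running time and improves the space.

\begin{theorem}\label{thm:space}
For every integer metric, a deterministic algorithm solves the bounded
problem in $O(n+k^2)$ time and $O(n+k)$ space.
\end{theorem}

Our third result indicates that Theorem~\ref{thm:main} needs some assumption
on the costs.

\begin{theorem}\label{thm:lower}
Suppose that the bounded problem for arbitrary integer costs can be solved in
$\softO(n+k^\gamma)$ time for a constant $2\le\gamma<5/2$. Then, by a
combinatorial reduction, triangles in $V$-vertex graphs can be detected in
$\softO(V^{(2\gamma+4)/3})$ time, which is truly subcubic.
\end{theorem}

Gorbachev and Kociumaka~\cite{GK25} ask whether their exponent $5/2$ is
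optimal for integer costs. Under the combinatorial Boolean matrix
multiplication hypothesis~\cite{VW18}, Theorem~\ref{thm:lower} answers this
for combinatorial algorithms. It does not exclude algorithms based on fast
matrix multiplication, and it does not determine the best dependence on
$\rho$ and $\eta$.

\begin{remark}
Gorbachev~\cite{Gor26} computes a $(1+\varepsilon)$-approximation for real
costs at least one in $\softO(n+k^2/\sqrt\varepsilon)$ time. Applied to
$w/\sigma$ with $\varepsilon=1/(2k)$, this gives the exact distance in
$\softO(n+k^{5/2}/\sigma^2)$ time. On metrics, Theorem~\ref{thm:main} has the
smaller dependence on $k$ for $\sigma<\sqrt k$.
\end{remark}

Table~\ref{tab:comparison} summarizes the upper bounds.

\begin{table}[H]
\centering\small
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{0.31\linewidth}ll@{}}
\toprule
Cost model & Previous bound & This paper\\
\midrule
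Metric, costs at least $\sigma\le\sqrt k$
 & $\softO(n+\min\{k^2,k^{5/2}/\sigma^2\})$~\cite{Wan26,Gor26}
 & $\softO(n+k^2/\sigma)$\\
Constant $\rho,\eta$, unbounded costs
 & $\softO(n+k^{5/2})$~\cite{GK25} & $\softO(n+k^2)$\\
Costs at most $W$, so $\rho,\eta\le W$
 & $\softO(n+Wk^2)$~\cite{GK25} & $\softO(n+(\rho+\eta)k^2)$\\
Metric, space in $O(n+k^2)$ time
 & $O(n+k^2)$~\cite{Wan26} & $O(n+k)$\\
\bottomrule
\end{tabular}
\caption{Bounds for integer costs. The first three rows are running times.}
\label{tab:comparison}
\end{table}

\subsection{Related work}\label{sec:related}

For real costs at least one, Das et al.~\cite{DGHKS23} obtain $O(n+k^5)$
time, and Cassis, Kociumaka, and Wellnitz~\cite{CKW23} obtain
$\softO(n+\sqrt{nk^3})$ time. Goldenberg et al.~\cite{GKKS23} obtain a
speedup like our factor $\sigma$ when all gaps have one cost and all
substitutions have another.

The proof of Theorem~\ref{thm:main} follows the plan of~\cite{CKW23,GK25}.
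The observation that two disjoint cheap alignments force repetitiveness, and
the divide-and-conquer scheme based on it, come from~\cite{CKW23}. Backward
edges, core-sparse Monge matrices over balanced grammars, and the gradual
passage from unit costs to $w$ come from~\cite{GK25}. There, backward edges
and matrix sizes are governed by the largest cost. Our contribution is to
govern them by the mass of each symbol, and to balance the boxes and the
recursion by mass.

Theorem~\ref{thm:space} runs the linear-space algorithm of Myers~\cite{Mye86}
on implicitly expanded strings. Related expansions are due to
Tiskin~\cite{Tis07} for uniform costs and to Abboud, Backurs, and Vassilevska
Williams~\cite{ABV15} for weighted longest common subsequence.

The lower bound of~\cite{CKW23} uses fractional costs with large denominators
and assumes the APSP hypothesis, which Alman and Vassilevska
Williams~\cite{AV26} have since refuted. Combinatorial Boolean matrix
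multiplication has seen only subpolynomial improvements~\cite{CLW26}. From
\cite{CKW23} we take the idea of packing a slowly changing batch of instances
into one, and our innermost gadget adapts theirs and that of Abboud and
Dahlgaard~\cite{AD16}. The new part is a hierarchy of buses that connects the
gadgets at small total integer cost.

\section{Preliminaries}\label{sec:preliminaries}

\paragraph{Strings and alignments.}
Positions start at zero, and $Z[i,j)$ denotes $Z[i]\cdots Z[j-1]$. The
\emph{edit grid} of $U$ and $V$ has a vertex $(i,j)$ for $0\le i\le|U|$ and
$0\le j\le|V|$, which lies in \emph{column} $i$. Edges lead from $(i,j)$ to
$(i+1,j)$, $(i,j+1)$, and $(i+1,j+1)$, with costs $w(U[i],\gap)$,
$w(\gap,V[j])$, and $w(U[i],V[j])$. Edges of cost zero are \emph{matches},
and all others are \emph{edits}. An \emph{alignment} is a path from $(0,0)$
to $(|U|,|V|)$, stored as its list of edits. We compare vertices
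coordinatewise.

\emph{Capping} at $C\ge\sigma$ replaces $w$ by $\min\{w,C\}$. This preserves
all three near-metric inequalities. An alignment that costs less than $C$
under either function has the same cost under both.

\paragraph{Masses and gains.}
For $a,b\in\Sigma$, define the \emph{mass} and the \emph{gain}
\[
 \mu(a)=w(a,\gap)+w(\gap,a)+\eta,\qquad
 s(a,b)=w(a,\gap)+w(\gap,b)-w(a,b).
\]
Set $\mu(\gap)=0$ and extend $\mu$ additively to strings. The gain of a path
is the sum of $s$ over its diagonal edges. The cost plus the gain of a path
depends only on its endpoints, so optimal paths are those of maximum gain.
The \emph{mass offset} of a vertex is
$\delta(i,j)=\mu(X[0,i))-\mu(Y[0,j))$. Let
$\lambda=1+\rho+\lceil2\eta/\sigma\rceil$.

\begin{lemma}\label{lem:mass}
All $a,b\in\Sigma$ satisfy $s(a,b)\le\min\{\mu(a),\mu(b)\}$. Along a path of
cost $c$, the mass offset changes by at most $\lambda c$.
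\end{lemma}
\begin{proof}
The relaxed triangle inequality gives
\[
 w(a,\gap)\le w(a,b)+w(b,\gap)+\eta,\qquad
 w(\gap,b)\le w(\gap,a)+w(a,b)+\eta.
\]
These imply $s(a,b)\le\mu(b)$ and $s(a,b)\le\mu(a)$, respectively. Adding the
first inequality to the second with $a$ and $b$ exchanged gives
$\mu(a)-\mu(b)\le w(a,b)+w(b,a)+2\eta$. For $a\ne b$ we obtain
\[
 |\mu(a)-\mu(b)|\le w(a,b)+w(b,a)+2\eta\le\lambda\,w(a,b).
\]
By the definition of $\mu$, this also holds when $a$ or $b$ is $\gap$. Summing
over the edits of the path proves the second claim.
\end{proof}

\paragraph{Longest common extensions.}
An \emph{LCE query} takes two positions in $X$ or $Y$ and returns how far the
strings agree when read forward, or backward, from these positions. Suffix
arrays and range minima answer such queries in constant time after $O(n)$
preprocessing~\cite{KSB06,BF00}. One index serves all substrings of the input.

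\paragraph{Monge matrices.}
The \emph{density} of a matrix $A$ at $(i,j)$ is
$A[i,j+1]+A[i+1,j]-A[i,j]-A[i+1,j+1]$. The matrix is \emph{Monge} if no
density is negative, and its \emph{core} is the list of nonzero densities. We
always store a matrix by its first row, first column, and core, and call the
total length of these its \emph{size}. Prefix sums extract any row, column,
or contiguous submatrix in time linear in the size. We write $\otimes$ for
the min-plus product, which preserves the Monge property.

\begin{theorem}[Gawrychowski, Gorbachev, and Kociumaka~\cite{GGK25}]\label{thm:product}
Given Monge matrices $A$ and $A'$ of total size $S$ in this representation,
$A\otimes A'$ can be computed deterministically in the same representation in
$O(S\log S)$ time.
\end{theorem}

\begin{lemma}\label{lem:core}
Let $A$ be an integer Monge matrix with $q$ columns. Suppose that for each
$i$, all differences $A[i,j]-A[i+1,j]$ lie in an interval $J_i$ of length
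$d_i$. Then the core of $A$ has at most $\sum_i\min\{d_i,q\}$ elements. The
same intervals are valid for every product $A\otimes A'$.
\end{lemma}
\begin{proof}
The densities in row $i$ are nonnegative integers whose sum telescopes to at
most $d_i$. The second claim holds because if two vectors differ entrywise by
values in $J_i$, so do their minima.
\end{proof}

\section{Mass-bounded boundary matrices}\label{sec:matrices}

We show that the distances across a box of the edit grid can be stored in
space proportional to its mass. To make them all finite, we add backward
edges whose lengths depend on the symbols they cross.

The \emph{two-way grid} of $U$ and $V$ contains all edges of the edit grid,
which we call \emph{forward}. Horizontal and vertical forward edges have
length zero, and a diagonal edge pairing $a$ with $b$ has length $-s(a,b)$.
Each horizontal or vertical edge across a symbol $c$ also has a reversed copy
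of length $\mu(c)+1$. For $u\le v$, let $L(u,v)\ge0$ be the maximum gain of a
forward path from $u$ to $v$.

\begin{lemma}\label{lem:twoway}
The two-way grid has no negative cycle. For vertices $u=(i,j)$ and
$v=(i',j')$ with coordinatewise maximum $u\vee v$,
\[
 \dist(u,v)=\sum_{i'\le t<i}\bigl(\mu(U[t])+1\bigr)
   +\sum_{j'\le t<j}\bigl(\mu(V[t])+1\bigr)-L(u,u\vee v).
\]
If $u\le v$, every shortest walk from $u$ to $v$ uses only forward edges.
\end{lemma}
\begin{proof}
Fix $u$ and let $\varphi(v)$ be the right-hand side. Going forward to
$u\vee v$ and then backward to $v$ gives a walk of length $\varphi(v)$. We
check that along every edge, $\varphi$ increases by at most the length of the
edge. Call the edge \emph{tight} if equality holds. Horizontal and vertical
edges are symmetric, which leaves four cases.
\begin{itemize}
\item A forward edge with both ends at least $u$ satisfies the inequality by
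the definition of $L$.
\item A forward horizontal edge with $i'\ge i$ keeps both sums and does not
decrease $L$.
\item A forward edge that crosses a symbol $c$ counted in one of the sums
decreases $\varphi$ by at least $\mu(c)+1$. Its length is at least $-\mu(c)$
by Lemma~\ref{lem:mass}, so it is not tight. This covers all remaining
forward edges.
\item A backward edge across $c=U[t]$ increases $\varphi$ by exactly
$\mu(c)+1$ if $t<i$. If $t\ge i$, it removes the last symbol $c$ from the
substring of $U$ that defines $L$. An optimal path then loses at most the
gain of one diagonal edge, which is at most $\mu(c)$. So the edge is not
tight.
\end{itemize}
Since $\varphi(u)=0$, the first two claims follow, and shortest walks from $u$
use only tight edges. No tight edge enters the region $\{v:v\ge u\}$ from
outside, and no backward edge inside it is tight. This gives the last claim.
\end{proof}

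The formula involves only the rectangle spanned by $u$ and $v$. Distances
inside a box are therefore the same as in the whole grid.

Let $U$ and $V$ be nonempty. The \emph{inputs} are the boundary vertices on
the way from $(0,|V|)$ through $(0,0)$ to $(|U|,0)$, in this order. The
\emph{outputs} are those on the way from $(0,|V|)$ through $(|U|,|V|)$ to
$(|U|,0)$. The \emph{boundary matrix} $\BM(U,V)$ contains the distance from
every input to every output.

\begin{corollary}\label{cor:size}
The matrix $\BM(U,V)$ is Monge. Its size is
$O\bigl(\sum_c\min\{\mu(c),|U|+|V|\}\bigr)$, where $c$ ranges over all symbol
occurrences in $U$ and $V$.
\end{corollary}
\begin{proof}
The grid is planar. A shortest path from input $i$ to output $j+1$ must
therefore meet one from input $i+1$ to output $j$, and exchanging their tails
gives the Monge inequality. Consecutive inputs are joined by edges of lengths
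$0$ and $\mu(c)+1$, for a different occurrence $c$ each time. So
Lemma~\ref{lem:core} applies with $d_i=\mu(c)+1$.
\end{proof}

\begin{lemma}\label{lem:merge}
Given $\BM(U_1,V)$ and $\BM(U_2,V)$ of total size $S$ and the string
$U_1U_2$, we can compute $\BM(U_1U_2,V)$ in $O(S\log S)$ time. The symmetric
statement holds for concatenation in the second argument.
\end{lemma}
\begin{proof}
Split the inputs at $(|U_1|,0)$ and the outputs at $(|U_1|,|V|)$, placing each
of these vertices in both parts. This covers the matrix by four blocks. The
two diagonal blocks are contiguous submatrices of the given matrices. A walk
from the first part of the inputs to the second part of the outputs visits
column $|U_1|$, so this block is a product of two contiguous submatrices. In
the remaining block, Lemma~\ref{lem:twoway} shows that the distance from
$(i,0)$ to $(i',|V|)$ is a difference of two prefix sums, so its core is
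empty. Every contiguous $2\times2$ submatrix lies in one of the blocks. Hence
the core is the union of their cores, and the first row and column can be
read off them.
\end{proof}

\section{The bounded near-metric algorithm}\label{sec:algorithm}

The algorithm repeatedly turns a good alignment into an optimal one. In
Sections~\ref{sec:parses} and~\ref{sec:repetitive}, we assume that
$k\ge\sigma$ and that the costs are capped at $k+1$. We set
\[
 e=\lfloor k/\sigma\rfloor,\qquad M=\lambda k.
\]
Every symbol then has mass at most $2(k+1)+\eta\le2M$. An alignment is
\emph{cheap} if it costs at most $k$. It has at most $e$ edits, and by
Lemma~\ref{lem:mass} all its vertices satisfy $|\delta(i,j)|\le M$.

\subsection{Parses}\label{sec:parses}

An interval $[i,i')$ of positions of $X$ is a \emph{copy} with offset $p$ if
\[
 1\le p\le\min\{i,2e\},\qquad \mu(X[i-p,i))\le2M,\qquad
 X[t]=X[t-p]\ \text{ for all }t\in[i,i').
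\]
A \emph{parse} partitions an interval into \emph{phrases}, each of which is a
copy or a single position, called a \emph{literal}.

The strings $X[t-p,t)$ for $i\le t\le i'$ are rotations of one another and
have the same mass. So every subinterval of a copy is a copy. It follows that
greedily taking longest phrases, in either direction, covers as much as any
parse with the same number of phrases. One greedy phrase takes $O(e)$ time,
with one LCE query per offset.

\begin{lemma}\label{lem:meet}
If two cheap alignments have no common vertex in columns $x,\ldots,x'-1$,
then $[x,x')$ has a parse with at most $4e+1$ phrases.
\end{lemma}
\begin{proof}
Each alignment visits an interval of vertices in each column, and the two
cannot change order without meeting. Name them $O$ and $O'$ so that $O$ has
the smaller second coordinates in these columns.

Consider $t\in[x,x')$ such that $O$ matches $X[t]$ with some $Y[j]$ and $O'$
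matches $Y[j]$ with some $X[t']$. The order of the alignments gives $t'<t$.
Both $(t,j)$ and $(t',j)$ lie on cheap alignments, so
\[
 t-t'=(t-j)-(t'-j)\le2e,\qquad
 \mu(X[t',t))=\delta(t,j)-\delta(t',j)\le2M.
\]
Make every other position a literal. Each literal is caused by an edit of $O$
or $O'$. The offset $t-t'$ can change between two adjacent nonliteral
positions only at an insertion of $O$ or a deletion of $O'$. Each of the at
most $2e$ edits causes at most one literal or one change. This leaves at most
$2e$ literals and $2e+1$ copies.
\end{proof}

\subsection{Strings with a short parse}\label{sec:repetitive}

\begin{lemma}\label{lem:repetitive}
Given a cheap alignment $R$ of $X$ and $Y$, a parse of $[0,|X|)$ with $O(e)$
phrases, and the LCE index, we can find an optimal alignment in $\softO(eM)$
time.
\end{lemma}
\begin{proof}
We may assume that $X$ and $Y$ are nonempty.

\emph{Blocks.} We cut $R$ at vertices $(x_i,y_i)$, for $0\le i\le q$, into
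\emph{blocks} that align $X_i=X[x_{i-1},x_i)$ with $Y_i=Y[y_{i-1},y_i)$.
Blocks are produced in \emph{runs} of identical blocks. Let $(x,y)$ be the
current vertex of $R$. If $x$ lies in a copy with offset $p$, let $P$ be the
shortest power of $X[x-p,x)$ with mass above $2M$, so that $\mu(P)\le4M$. Let
$r$ be the largest integer such that $R$ continues with $r|P|$ matches inside
this copy. If $r\ge1$, we produce a \emph{periodic} run of $r$ blocks that
align $P$ with $P$. In all other cases we produce a single \emph{ordinary}
block, which follows $R$ until its part of $Y$ has mass above $4M$ or $R$
ends.

By Lemma~\ref{lem:mass}, $|\mu(X_i)-\mu(Y_i)|\le M$. Hence all parts have
mass $O(M)$, and both parts of every block except the last have mass above
$2M$. An ordinary block other than the last contains an edit or the last
position of a phrase, since otherwise we would have had $r\ge1$. A periodic
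run ends with its phrase or is followed by an ordinary block. So there are
$O(e)$ runs, and each takes $O(M)$ time to find. If the last block has an
empty part, we merge it with the block before it, which we first detach from
its run.

\emph{Cuts.} Put $y_{-1}=0$ and $y_{q+1}=|Y|$, and let
$C_i=\{(x_i,j):y_{i-1}\le j\le y_{i+1}\}$. For $0<i<q$, every vertex $(x_i,j)$
of a cheap alignment lies in $C_i$, because the substring of $Y$ between $j$
and $y_i$ has mass $|\delta(x_i,j)-\delta(x_i,y_i)|\le2M$. Let $T_i$ be the
matrix of two-way distances from $C_{i-1}$ to $C_i$. It is a contiguous
submatrix of $\BM(X_i,Y_{i-1}Y_iY_{i+1})$, where $Y_0$ and $Y_{q+1}$ are
empty. An optimal alignment is cheap and so visits every cut. Therefore the
entry of $T_1\otimes\cdots\otimes T_q$ for the two corners of the grid equals
their distance.

By Lemma~\ref{lem:core}, every product of consecutive $T_i$ has size $O(M)$.
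Within a run, all $T_i$ except the first and last are equal. Repeated
squaring inside runs and a balanced product across runs thus need $\softO(e)$
applications of Theorem~\ref{thm:product}. By Lemma~\ref{lem:merge}, it
remains to compute $\BM(X_i,Y_{i'})$ for $|i-i'|\le1$.

\emph{Ropes.} A \emph{rope} is a persistent AVL tree whose leaves spell a
string. Ropes have height $O(\log n)$. Splitting or concatenating them
creates $O(\log n)$ nodes and shares all other nodes with the
operands~\cite{Ryt03}. Each node stores its length and mass.

In step $t$ we build the two ropes for the block of run $t$. Start from the
rope for the preceding $X_{i-1}$, if there is one, and append $X_i$ one piece
of a phrase at a time. A literal is a new leaf. For a copy with offset $p$,
split off the last $p$ symbols, double them until they are long enough, trim
the result, and append it. These $p$ symbols are present because their mass
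is at most $2M<\mu(X_{i-1})$. Then split off $X_i$, and obtain $Y_i$ from it
by applying the edits of $R$. All steps together create $\softO(e)$ nodes.

Let $F_t$ be the set of nodes in the two ropes of run $t$. These nodes have
total mass $O(M\log n)$. Each of them is created in step $t$ or belongs to
$F_{t-1}$. Hence every node belongs to $F_t$ for an interval of values $t$
that starts at its creation.

\emph{Boundary matrices.} For rope nodes $A$ and $B$, we compute $\BM(A,B)$
by memoized recursion. Two leaves take constant time. Otherwise we take a
node of maximum mass among the nonleaves in $\{A,B\}$, \emph{split} it into
its children, and apply Lemma~\ref{lem:merge}. We make $O(e)$ top-level calls,
each on roots from equal or adjacent runs.

Suppose that $A$ is split. Then $\mu(B)\le\mu(A)$ or $B$ is a leaf. In both
cases Corollary~\ref{cor:size} bounds the sizes of the matrices by
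$O(\mu(A))$, so the merge takes $\softO(\mu(A))$ time. If $B$ is the root of
the current top-level call, we charge this time to that call, which receives
$\softO(M)$ in total. Otherwise, a parent $B'$ of $B$ was split higher in the
recursion while paired with $A$ or an ancestor of $A$. That partner was not a
leaf, so $\mu(B')\ge\mu(A)$. We charge the time to the pair $(A,B')$. The
case in which $B$ is split is symmetric. By memoization, each pair of nodes
receives $O(1)$ charges, and each charge is $\softO(1)$ times the smaller of
its two masses.

The nodes of a charged pair belong to $F_t$ and $F_{t'}$ with $|t-t'|\le1$. If
the younger one was created in step $t_0$, the interval property places the
other in $F_{t_0-1}\cup F_{t_0}$. The pairs with a given younger node
therefore receive $\softO(M)$ in total. There are $\softO(e)$ nodes, so all
boundary matrices take $\softO(eM)$ time.

\emph{Traceback.} We keep all computed matrices and expand the entry for the
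two corners recursively. An entry of a product or merge comes from one
operand or from a pair of entries that meet at a middle vertex. We find this
vertex in $O(M)$ time by extracting one row and one column. The resulting
walk is shortest, so by Lemma~\ref{lem:twoway} it is an optimal alignment. We
stop at a single cell, or when an LCE query shows that the two substrings
spanned by an entry are equal, in which case we match them. Each entry that
we expand further contains an edit. So at each of the $O(\log n)$ levels we
expand at most $e$ entries, and the traceback takes $\softO(eM)$ time.
\end{proof}

\subsection{Correctness and running time}\label{sec:proof}

Algorithm~\ref{alg:improve} removes the need for a short parse. It optimizes
the given alignment in a window around the middle column, and then recurses
on the two halves.

\begin{algorithm}[t]
\caption{Improving an alignment}\label{alg:improve}
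\begin{algorithmic}[1]
\Function{Improve}{$X,Y,R$}
 \State $k\gets$ the cost of $R$
 \If{$k=0$} \Return $R$ \EndIf
 \State Cap the costs at $k+1$, and set $e$ and $M$ accordingly
 \State $x\gets\lfloor|X|/2\rfloor$
 \State Take up to $4e+2$ greedy phrases on each side of $x$, covering
   $[x^-,x)$ and $[x,x^+)$
 \State Let $u^-$ be the first vertex of $R$ in column $x^-$, and $u^+$ the
   last in column $x^+$
 \State Replace the part of $R$ from $u^-$ to $u^+$ by an optimal path
   \label{line:window}
 \If{$x^-=0$ and $x^+=|X|$} \Return $R$ \EndIf
 \State Split $X$, $Y$, and $R$ at the first vertex $v$ of $R$ in column $x$
 \State \Return the concatenation of \textproc{Improve} on the two parts
\EndFunction
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:improve}
Given the LCE index and an alignment of cost $k$, Algorithm~\ref{alg:improve}
returns an optimal alignment in $\softO(\lambda k^2/\sigma)$ time.
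\end{lemma}
\begin{proof}
Capping does not change the optimal alignments, because they cost at most
$k$. The interval $[x^-,x^+)$ has a parse with at most $8e+4$ phrases. After
its first $2e$ positions are made literals, no copy refers to a position
before $x^-$. So Lemma~\ref{lem:repetitive} implements
line~\ref{line:window} in $\softO(eM)$ time.

Let $R$ be the alignment after this line, and let $O$ be an optimal
alignment. Both are cheap. If $x^->0$, then $[x^-,x)$ has no parse with
$4e+1$ phrases. By Lemma~\ref{lem:meet}, $R$ and $O$ share a vertex in one of
its columns. If $x^-=0$, they share $(0,0)$. Likewise, they share a vertex in
a column of $[x,x^+)$, or $x^+=|X|$ and they share the final vertex. Both
shared vertices lie on the optimal path from $u^-$ to $u^+$, and $v$ lies
between them. Rerouting $O$ along this path gives an optimal alignment
through $v$. Correctness follows by induction.

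A call with $|X|\le1$ does not recurse, so the depth is $O(\log n)$. The
costs $k_i$ of the alignments passed to the calls at one depth sum to at most
$k$. These calls take $\sum_i\softO(\lambda k_i^2/\sigma)
\le\softO(\lambda k^2/\sigma)$ time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $k<\sigma$, we only test whether $X=Y$. Otherwise we build the LCE index
and consider the near-metrics $w_t=\min\{w,2^t\sigma\}$ for $t=0,1,\ldots$.
The function $w_0$ is $\sigma$ times the unit cost. The algorithm of Landau
and Vishkin~\cite{LV88} solves its bounded problem in $O(n+(k/\sigma)^2)$
time.

Whenever the distance under some $w_t$ exceeds $k$, we report failure, which
is correct because $w\ge w_t$. Otherwise, an optimal alignment for $w_t$
costs at most $2k$ under $w_{t+1}\le2w_t$, and Lemma~\ref{lem:improve} turns
it into an optimal alignment for $w_{t+1}$. Once $2^t\sigma>k$, an optimal
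alignment for $w_t$ of cost at most $k$ is optimal for $w$. There are
$O(\log k)$ rounds and $\lambda=O(\rho+\eta/\sigma)$, which gives the stated
time.
\end{proof}

\section{Linear space for integer metrics}\label{sec:space}

Let $w$ be an integer metric, capped at $k+1$, and take $\eta=0$. Then
$\mu(a)=2w(a,\gap)=s(a,a)$ and $s(a,b)\ge0$. For $a\ne b$ we have
\begin{equation}\label{eq:strict}
 s(a,b)<\max\{\mu(a),\mu(b)\}.
\end{equation}
Expand every occurrence of a symbol $a$ into the \emph{units}
$(a,1),\ldots,(a,\mu(a))$. A unit $(a,t)$ of $X$ and a unit $(b,t')$ of $Y$
are \emph{compatible} if $t=t'\le s(a,b)$. A \emph{matching} is a sequence of
compatible pairs that is strictly increasing in both strings.

\begin{lemma}\label{lem:expansion}
The maximum size of a matching equals the maximum gain of an alignment.
Hence a maximum matching leaves exactly $2\WED_w(X,Y)$ units unmatched.
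\end{lemma}
\begin{proof}
By Lemma~\ref{lem:mass}, each diagonal edge of an alignment supplies $s(a,b)$
compatible pairs. Conversely, divide a matching into maximal \emph{chains} in
which consecutive pairs come from the same symbol occurrence in $X$ or in
$Y$. The index $t$ strictly increases along a chain. So a chain whose last
pair comes from symbols $a$ and $b$ has at most $s(a,b)$ pairs. Different
chains use different occurrences in both strings. Aligning the symbols of the
last pair of each chain gives an alignment whose gain is at least the size of
the matching. Finally, an alignment of gain $L$ costs
$(\mu(X)+\mu(Y))/2-L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:space}]
Consider the grid of the expanded strings, in which horizontal and vertical
edges cost one and compatible pairs give free diagonal edges. By
Lemma~\ref{lem:expansion}, we need a shortest path if its cost $d$ is at most
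$2k$. A \emph{slide} follows free edges forward or backward as far as
possible within a given rectangle.

\emph{Frontiers.} We use the algorithm of Myers~\cite{Mye86}, and recall why
it works for any compatibility relation. Removing the last unit of both
strings destroys at most one pair of a matching. So the distance from the
source never decreases along a diagonal, and symmetrically the distance to
the target never increases. The farthest vertex of cost $c$ on a diagonal is
thus found by one step and one slide from the farthest vertices of cost $c-1$
on the two adjacent diagonals. Keeping only the latest layer, we find $d$ or
learn that $d>2k$ with $O(k^2)$ slides and $O(k)$ space. The forward layer
$\lceil d/2\rceil$ and the backward layer $\lfloor d/2\rfloor$ overlap on some
diagonal. The farthest forward vertex on it splits a shortest path into parts
with these two costs. Recursing until $d\le1$ yields the path with $O(d^2)$
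further slides and $O(d)$ space.

\emph{Slides.} We represent a unit by the position of its symbol and its
index $t$, and we store the prefix masses of $X$ and $Y$. A forward slide
from a compatible pair passes over equal symbols with one LCE query. In the
first pair of different symbols $a$ and $b$, it advances through index
$s(a,b)$. By~\eqref{eq:strict}, at least one of the next two units has index
$s(a,b)+1$ in the same symbol, so they are not compatible. A backward slide
from a compatible pair first returns to the start of both symbols. By
\eqref{eq:strict}, the last units of two symbols are compatible exactly when
the symbols are equal, so one backward LCE query completes the slide. Paired
units on a slide have equal indices and a fixed difference of symbol
positions, so we can also stop at the boundary of a rectangle in constant
time.

\emph{Traceback.} The path consists of $O(k)$ slides and visits $O(n)$ pairs
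of symbols. One scan over these pairs finds the chains of
Lemma~\ref{lem:expansion} and an optimal alignment. The total time is
$O(n+k^2)$, and the space is $O(n+k)$.
\end{proof}

\section{Arbitrary integer costs}\label{sec:lower}

We prove Theorem~\ref{thm:lower} through an intermediate problem about a token
that moves along a line.

\subsection{Batches of programs}

A \emph{program} on positions $0,\ldots,p$ is a sequence of instructions. Each
has a table $f$ with values in $\mathbb Z_{\ge0}\cup\{\infty\}$. A
\emph{toll} charges $f(q)$ to a token at position $q$. A \emph{step} lets the
token stay for free or, if $q<p$, advance to $q+1$ for a charge of $f(q)$. We
say that an infinite charge \emph{forbids} the position or move. The
\emph{value} of a program is the minimum total charge over all starting
positions and choices.

\begin{lemma}\label{lem:batch}
Let $\Pi_1,\ldots,\Pi_m$ be programs on positions $0,\ldots,p$ with $\ell$
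instructions each. Suppose that each arises from the previous one by
replacing some tables, with $K$ replacements in total. For every integer
$C\ge0$, there is an instance with integer costs, $n=O(m(\ell+p))$, and
$k=O(\ell+p+m+K+C)$ whose distance is at most $k$ exactly when some $\Pi_t$
has value at most $C$. Given $\Pi_1$ and the replacements, the strings and
the cost table can be built in $O(n+k^2)$ time.
\end{lemma}
\begin{proof}
Add $p$ free steps at both ends of every program, so that we may require the
token to go from $0$ to $p$. Let $\ell'=\ell+2p$, and let $\tau$ be the number
of tolls. All edits that we do not mention have infinite cost.

Create one \emph{letter} for each instruction of $\Pi_1$ and one for each
replacement, and let $A_t$ be the string that spells $\Pi_t$. Let
$Z=b_0\cdots b_{p+\tau-1}$ consist of new symbols. If a letter has table $f$
and its instruction comes after $\tau'$ tolls, replacing it by $b_{q+\tau'}$
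costs $1+f(q)$, where $q\le p$ for a toll and $q<p$ for a step. Deleting the
letter of a step costs one. The finite alignments of $A_t$ with $Z$ then
correspond to the executions of $\Pi_t$, and the distance is $\ell'$ plus the
value of $\Pi_t$.

Inserting a letter costs one, as does replacing it by another letter for the
same instruction. With $A_0=A_1$ and new symbols $\alpha_t$, $\beta$, $\#$,
and $\$$, define
\begin{align*}
 X&=\alpha_1A_1\beta\;\#Z\$\;\alpha_2A_2\beta\;\#Z\$\;\cdots\;\#Z\$\;
     \alpha_mA_m\beta,\\
 Y&=A_0\;\#Z\$\;A_1\;\#Z\$\;\cdots\;\#Z\$\;A_m.
\end{align*}
Let $K_t$ count the replacements made up to $\Pi_t$, with $K_0=0$. Deleting
$\alpha_t$ or $\beta$ costs one. We set $w(\beta,\$)=1$ and
$w(\alpha_t,\#)=1+K-K_{t-1}$.

A finite alignment matches every separator $\#$ or $\$$ of $X$. The string $Y$
has one more separator of each kind, and these must come from some $\alpha_t$
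and some $\beta$. The separators of $Y$ alternate, so this $\beta$ is the one
after $A_t$. The separators now divide the alignment into independent parts.
For $u<t$, the string $\alpha_uA_u\beta$ is aligned with $A_{u-1}$, at optimal
cost $2+K_u-K_{u-1}$. Then $A_{t-1}$ is inserted, $\alpha_tA_t\beta$ is
aligned with $\#Z\$$, and $A_t$ is inserted. For $u>t$, the string
$\alpha_uA_u\beta$ is aligned with $A_u$ at cost $2$. The copies of $Z$ in $X$
are matched. The total is $2m+K+3\ell'$ plus the value of $\Pi_t$. We set
$k=2m+K+3\ell'+C$ and cap all costs at $k+1$. The alphabet has $O(k)$ symbols.
\end{proof}

\subsection{Programs for triangles}

Let $N=2^d$ with $d\ge1$. Consider a graph on $N^3$ vertices and two groups of
$N$ vertices, each indexed by $[0,N)$. We must decide whether some adjacent
vertices $a$ from the first group and $x^*$ from the second have a common
neighbor. We build one program for each pair $(a,x^*)$. The difficulty is to
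send $x^*$ to $N$ gadgets at cost $\softO(N^2)$, while changing few tables
from one pair to the next.

\paragraph{Layout.}
The positions form $N$ consecutive \emph{zones}. Every instruction acts on all
zones at once, and no step crosses between them. A zone consists of the
\emph{buses}
\[
 \In_0,\ldots,\In_d,\ \Mid,\ \Out_d,\ldots,\Out_0,
\]
in this order. Each bus has $N$ positions, called \emph{lanes}
$0,\ldots,N-1$. Lanes are numbered from right to left in the buses $\Out_i$
and from left to right in the others. Take a complete binary tree of depth
$d$, and identify the vertices of the graph with the triples formed by a
zone, a leaf, and a lane of $\Mid$.

Let $I_i$ be the dyadic interval of length $2^i$ that contains $x^*$. A node
at depth $i$ has a subprogram that acts on the \emph{range} from $\In_i$ to
$\Out_i$. Tokens outside this range cannot move and are not charged, and no
token can leave it. The first toll of the subprogram forbids the whole range
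except the lanes $I_i$ of $\In_i$. Its last toll does the same with $\Out_i$.
For a fixed zone and $x,x'\in I_i$, let $\pi(x,x')$ be the minimum charge for
getting from lane $x$ of $\In_i$ to lane $x'$ of $\Out_i$. Put
$S_i=2N^2/2^i$.

\begin{lemma}\label{lem:gadget}
There are such subprograms and integers $C_i=O(N^2\log N)$, independent of
$a$ and $x^*$, with the following properties for every node at depth $i$ and
every zone.
\begin{enumerate}[label=(\roman*)]
\item All $x,x'\in I_i$ satisfy $\pi(x,x')\ge C_i-(S_i-1)|x-x'|$.
\item For $x\in I_i$, we have $\pi(x,x)=C_i$ exactly when $a$ and $x$ have a
common neighbor among the vertices of this zone and of the leaves below the
node.
\item Apart from the subprograms of its children, the node has $O(N)$ steps
and $O(1)$ tolls. The steps are independent of $a$ and $x^*$, and the tolls
depend on them only through $a$ and $I_i$.
\end{enumerate}
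\end{lemma}
\begin{proof}
\emph{Leaves.} For positions $q_0$ and $q$, let $E(q_0,q)=1$ if $q_0$ is lane
$x$ of $\In_d$, $q$ is lane $j$ of $\Mid$ in the same zone, and $x$ is not
adjacent to the vertex $v_j$ given by this zone, this leaf, and $j$. Let
$E(q_0,q)=0$ otherwise. After the first toll come $2N$ steps inside
$\In_d\cup\Mid$. Step $c$ charges
\[
 2c+E(q-c+1,q+1)-E(q-c+1,q)
\]
for a move from $q$. Moving from $q_0$ in exactly the first $t$ steps costs
$t(t+1)+E(q_0,q_0+t)$. No other way to advance by $t$ is cheaper. Indeed, the
$r$-th move costs at most $2r+1$ in step $r$ and at least $2r+1$ in any later
step. Next comes a toll that allows only $\Mid$. It is followed by $2N$ steps
inside $\Mid\cup\Out_d$, of which step $c$ charges $2c$, and by the last toll.

A token that passes through lanes $x$, $j$, and $x'$ advances first by
$t_1=N+j-x$ and then by $t_2=2N-1-j-x'$. Expanding the squares gives
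\[
 t_1(t_1+1)+t_2(t_2+1)=G_1(x)+G_2(j)+G_3(x')-2j(x-x')
\]
for fixed integer functions bounded in absolute value by some
$\Gamma=O(N^2)$. The three tolls charge $\Gamma-G_1(x)$,
$\Gamma-G_2(j)+[a\not\sim v_j]$, and $\Gamma-G_3(x')$, where
$[a\not\sim v_j]$ is one for nonadjacent vertices and zero otherwise. Hence
\[
 \pi(x,x')=3\Gamma+\min_j\bigl([x\not\sim v_j]+[a\not\sim v_j]-2j(x-x')\bigr).
\]
As $S_d=2N$, the claims hold with $C_d=3\Gamma$.

\emph{Internal nodes.} Let $i<d$ and $S=S_{i+1}$, and write
$\bar y=y-\min I_i$. The first and last tolls charge nothing on their allowed
lanes. Between them we place the following instructions for the first child,
and then again for the second.
\begin{enumerate}
\item $N$ free steps inside $\In_i\cup\In_{i+1}$.
\item A toll on $\In_{i+1}$ that charges $S(2^i-\bar y)$ in lane $y\in I_i$
and forbids its other lanes.
\item The subprogram of the child.
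\item A toll on $\Out_{i+1}$ that charges $S(2^i-\bar y')$ in lane $y'\in I_i$
and forbids its other lanes.
\item $N$ free steps inside $\Out_{i+1}\cup\Out_i$.
\end{enumerate}
Between the two rounds we put a toll that charges $2S\bar u$ in lane
$u\in I_i$ of $\In_i$ or $\Out_i$, and forbids the rest of the range.

A token going from $x$ to $x'$ at finite charge passes through exactly one
child. Suppose that it enters the child in lane $y$, leaves it in lane $y'$,
and meets the middle toll in lane $u$. If $\pi'$ is the function of that
child, the minimum charge for this route is
\[
 2^{i+1}S+S(2u-y-y')+\pi'(y,y').
\]
The token only moves right, and by at most $N$ in each group of free steps.
For the first child this gives $y\le x$ and $u\ge\max\{x',y'\}$. For the
second it gives $y'\le x'$ and $u\ge\max\{x,y\}$. In both cases
\[
 2u-y-y'\ge|x-y|+|x'-y'|-|x-x'|.
\]
Set $C_i=C_{i+1}+2^{i+1}S=C_{i+1}+2N^2$. We apply (i) to the child, using
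$I_i\subseteq I_{i+1}$ and $|y-y'|\le|x-x'|+|x-y|+|x'-y'|$. The charge is then
at least
\[
 C_i-(2S-1)|x-x'|+|x-y|+|x'-y'|.
\]
Since $S_i=2S$, this proves (i). For $x=x'$, a charge of $C_i$ forces
$y=y'=x$ and $\pi'(x,x)=C_{i+1}$. Conversely, the route with $y=y'=u=x$ is
available through either child. This proves (ii), and (iii) holds by
construction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The program for $(a,x^*)$ is the subprogram of the root. Its range is a whole
zone and $I_0=\{x^*\}$. By Lemma~\ref{lem:gadget}, its value is at most $C_0$
exactly when $a$ and $x^*$ have a common neighbor. It has $O(N^2)$
instructions and $O(N^2\log N)$ positions.

List the pairs in lexicographic order. For a fixed $a$, the interval $I_i$
takes $N/2^i$ consecutive values, and each change affects $O(2^i)$ tolls at
depth $i$. A change of $a$ affects $O(N)$ tolls. So the list makes
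$O(N^2\log N)$ replacements, and dropping the nonadjacent pairs does not
increase this number. If no pair remains, the answer is negative. Otherwise
Lemma~\ref{lem:batch} gives an instance with $n=\softO(N^4)$ and
$k=\softO(N^2)$. It can be built and solved in $\softO(N^{2\gamma})$ time.

Given a graph on $V$ vertices, pad it with isolated vertices to $N^3=O(V)$
vertices and divide them into $N^2$ groups of size $N$. Running this test on
all $N^4$ ordered pairs of groups decides whether there is a triangle. The
total time is $\softO(N^{2\gamma+4})=\softO(V^{(2\gamma+4)/3})$.
\end{proof}

\begingroup
\raggedright\small
\begin{thebibliography}{DGHKS23}

\bibitem[ABV15]{ABV15}
A.~Abboud, A.~Backurs, and V.~Vassilevska Williams. Tight hardness results
for LCS and other sequence similarity measures. In \emph{FOCS}, 2015.

\bibitem[AD16]{AD16}
A.~Abboud and S.~Dahlgaard. Popular conjectures as a barrier for dynamic
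planar graph algorithms. In \emph{FOCS}, 2016.

\bibitem[AV26]{AV26}
J.~Alman and V.~Vassilevska Williams. Truly subquadratic 3SUM and truly
subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.

\bibitem[BF00]{BF00}
M.~A. Bender and M.~Farach-Colton. The LCA problem revisited. In
\emph{LATIN}, 2000.

\bibitem[CKW23]{CKW23}
A.~Cassis, T.~Kociumaka, and P.~Wellnitz. Optimal algorithms for bounded
weighted edit distance. In \emph{FOCS}, 2023. arXiv:2305.06659.

\bibitem[CLW26]{CLW26}
P.~Cui, Y.~Liu, and D.~P. Woodruff. Combinatorial Boolean matrix
multiplication in $n^3/2^{\Omega(\sqrt{\log n})}$ time. arXiv:2611.06717, 2026.

\bibitem[DGHKS23]{DGHKS23}
D.~Das, J.~Gilbert, M.~Hajiaghayi, T.~Kociumaka, and B.~Saha. Weighted edit
distance computation: Strings, trees, and Dyck. In \emph{STOC}, 2023.

\bibitem[DKK26]{DKK26}
D.~Das, E.~Kipouridis, and T.~Kociumaka. Metric weighted edit distance:
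$(3+\varepsilon)$-approximation in $\softO_\varepsilon(N^{1.6})$ time.
arXiv:2609.20796, 2026.

\bibitem[GGK25]{GGK25}
P.~Gawrychowski, E.~Gorbachev, and T.~Kociumaka. Core-sparse Monge matrix
multiplication: Improved algorithm and applications. In \emph{ESA}, 2025.
arXiv:2408.04613.

\bibitem[GK25]{GK25}
E.~Gorbachev and T.~Kociumaka. Bounded edit distance: Optimal static and
dynamic algorithms for small integer weights. In \emph{STOC}, 2025.
arXiv:2404.06401.

\bibitem[GKKS23]{GKKS23}
E.~Goldenberg, T.~Kociumaka, R.~Krauthgamer, and B.~Saha. An algorithmic
bridge between Hamming and Levenshtein distances. In \emph{ITCS}, 2023.
arXiv:2211.12496.

\bibitem[Gor26]{Gor26}
E.~Gorbachev. Edit distance approximation: Subquadratic factor three and
Monge approximation schemes. arXiv:2610.01311, 2026.

\bibitem[KSB06]{KSB06}
J.~K\"arkk\"ainen, P.~Sanders, and S.~Burkhardt. Linear work suffix array
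construction. \emph{Journal of the ACM}, 53(6), 2006.

\bibitem[LV88]{LV88}
G.~M. Landau and U.~Vishkin. Fast string matching with $k$ differences.
\emph{Journal of Computer and System Sciences}, 37(1), 1988.

\bibitem[MTW26]{MTW26}
E.~Mader, B.~Tavasoli, and J.~Wang. A strongly subquadratic
$(3+\varepsilon)$-approximation for weighted edit distance over arbitrary
metrics. arXiv:2609.14873, 2026.

\bibitem[Mye86]{Mye86}
E.~W. Myers. An $O(ND)$ difference algorithm and its variations.
\emph{Algorithmica}, 1(2), 1986.

\bibitem[Ryt03]{Ryt03}
W.~Rytter. Application of Lempel--Ziv factorization to the approximation of
grammar-based compression. \emph{Theoretical Computer Science}, 302, 2003.

\bibitem[Tis07]{Tis07}
A.~Tiskin. Semi-local string comparison: Algorithmic techniques and
applications. arXiv:0707.3619, 2007.

\bibitem[VW18]{VW18}
V.~Vassilevska Williams and R.~R. Williams. Subcubic equivalences between
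path, matrix, and triangle problems. \emph{Journal of the ACM}, 65(5), 2018.

\bibitem[Wan26]{Wan26}
J.~Wang. Bounded weighted edit distance with metric costs. arXiv:2611.13984,
2026.

\bibitem[WF74]{WF74}
R.~A. Wagner and M.~J. Fischer. The string-to-string correction problem.
\emph{Journal of the ACM}, 21(1), 1974.

\end{thebibliography}
\endgroup

\end{document}
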